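\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[a4paper,left=2.5cm,top=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sym}{S}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fo}{\mathfrak{o}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
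\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\begin{document}

\title[Basic Betti numbers of closed approximations]{Basic Betti numbers of closed approximations of Killing foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Killing foliation of a compact manifold is a limit of Riemannian foliations with closed leaves. We determine in which codimensions the approximations can always be chosen with the same basic Betti numbers as the limit. This is possible up to codimension $4$ and fails in every higher codimension. For the Haefliger--Salem approximations on simply connected manifolds the sharp bound is $6$. The obstruction is arithmetic: the basic Betti numbers jump along algebraic varieties defined over $\Q$, which need not have rational points. We show that every projective variety over $\Q$ arises in this way. As a consequence, there are compact simply connected manifolds with a Riemannian flow whose basic Betti numbers are not those of any Seifert fibration of the manifold.
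\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of E.~Ghys \cite{ghys} and of A.~Haefliger and E.~Salem \cite{hs}, a Killing foliation $\f$ of a compact manifold $M$ can be approximated by \emph{closed} Riemannian foliations $\g$, that is, ones with all leaves closed. This applies to every Riemannian foliation when $M$ is simply connected, and to every foliation by orbits of an isometric action. The foliations produced by the Haefliger--Salem construction are called \emph{regular deformations} of $\f$ (see Section \ref{sec: regular}). The leaf space $M/\g$ is an orbifold, and one would like it to carry the transverse topology of $\f$. This leads to the following problem.

\medskip
\noindent\emph{Can every Killing foliation of a compact manifold be approximated by closed Riemannian foliations with the same basic Betti numbers?}
\medskip

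F.~Caramello and D.~Töben proved that regular deformations preserve the basic Euler characteristic \cite[Theorem 7.4]{ct1}. They also proved that the answer is positive if $\f$ is equivariantly formal \cite[Corollary 6.4]{ct2}. The same hypothesis appears in the recent extension to infinitesimally polar foliations by Caramello and L.~Ribeiro dos Santos \cite{cs}. An example of H.~Nozawa \cite[Example 5.1]{ct2} shows that the Betti numbers can change along a regular deformation. That example does not decide the problem, since in it the change happens at a closed foliation, and all closed regular deformations near a non-closed member of the family have the same Betti numbers as that member. To our knowledge, neither a counterexample nor a general result without the formality hypothesis was known.

We show that the answer depends on the codimension. In low codimension no hypothesis is needed.

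\begin{thmx}\label{thm: low}
Let $\f$ be a Killing foliation of codimension $q$ of a compact manifold $M$.
\begin{enumerate}[(i)]
\item If $q\leq 4$, there are closed regular deformations $\g$ arbitrarily close to $\f$ with $b_i(\g)=b_i(\f)$ for all $i$.
\item If $q\leq 6$ and $M$ is simply connected, then $b_i(\g)=b_i(\f)$ for all $i$ and every closed regular deformation $\g$.
\end{enumerate}
\end{thmx}

Both bounds are sharp, already for \emph{flows}, by which we mean foliations of dimension one.

\begin{thmx}\label{thm: sharp}
\leavevmode
\begin{enumerate}[(i)]
\item For each $q\geq 5$ there is a Killing flow $\f$ of codimension $q$ on a compact manifold $M$ such that no closed Riemannian flow on $M$ has the basic Betti numbers of $\f$.
\item For each $q\geq 7$ there is a Riemannian flow $\f$ of codimension $q$ on a compact simply connected manifold such that $b_3(\g)=b_3(\f)-1$ for every closed Riemannian flow $\g$ tangent to the leaf closures of $\f$. In particular this holds for every closed regular deformation.
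\end{enumerate}
\end{thmx}

The reason for the failure is arithmetic. The regular deformations $\f_\fk$ are parametrized by subspaces $\fk$ of the Lie algebra $\ft$ of a torus. These range over a neighborhood $\mathcal{U}$, in a Grassmannian, of the point $\fh$ that corresponds to $\f$. The rational points of $\mathcal{U}$ give closed foliations.

\begin{thmx}\label{thm: jump}
Let $\f=\f_\fh$ be a Killing foliation of a compact manifold. For all $i$ and $m$, the set $\{\fk\in\mathcal{U}\mid b_i(\f_\fk)\geq m\}$ is the intersection of $\mathcal{U}$ with a closed subvariety of the Grassmannian defined over $\Q$. In particular,
$$b_i(\f_\fk)\leq b_i(\f)$$
for $\fk$ close to $\fh$, with equality if $\fh$ lies on no proper subvariety defined over $\Q$.
\end{thmx}

So $\f$ loses cohomology under approximation when $\fh$ lies on a jump locus that has no rational points nearby. Our next result shows that the jump loci are subject to no further restriction. It also shows that they can govern all Riemannian flows on the manifold, and not only those in one family.

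\begin{thmx}\label{thm: universal}
Let $X\subset\mathbb{P}^{k-1}$ be the zero set of a collection of homogeneous polynomials with rational coefficients. There are a compact simply connected manifold $M$, a free action of $\T^k$ on $M$ and a rational identification $\ft\cong\R^k$ with the following properties. Call a Riemannian flow $\f$ on $M$ \emph{special} if $b_7(\f)=0$ and $b_{11}(\f)\neq0$. Then
\begin{enumerate}[(i)]
\item the flow generated by $\xi\in\R^k\setminus\{0\}$ is special if, and only if, $[\xi]\in X(\R)$,
\item $M$ admits a special flow if, and only if, $X(\R)\neq\emptyset$, and
\item $M$ admits a closed special flow if, and only if, $X(\Q)\neq\emptyset$.
\end{enumerate}
The dimension of $M$ can be any integer greater than or equal to $k+24$.
\end{thmx}

Taking $X=\{x^2=2y^2\}\subset\mathbb{P}^1$ we obtain the following.

\begin{corx}\label{cor: seifert}
For each $q\geq25$ there is a Riemannian flow of codimension $q$ on a compact simply connected manifold $M$ whose basic Betti numbers are not those of any closed Riemannian flow on $M$.
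\end{corx}

We do not know whether Corollary \ref{cor: seifert} holds for $7\leq q\leq 24$. In that range we only have item (ii) of Theorem \ref{thm: sharp}.

Some of the ideas below come from earlier work. The computation of the cohomology of all the $\f_\fk$ from a single torus action is the method of \cite[Section 5]{ct2}. Torus bundles with varying characteristic classes were used by F.~Fang and X.~Rong \cite{fangrong} and by B.~Totaro \cite{totaro} to produce infinitely many cohomology rings under curvature and diameter bounds. For cohomology with coefficients in rank one local systems, the realization of arbitrary varieties as jump loci is treated in \cite{wang}.

\section{Preliminaries}

All objects are smooth. Manifolds are connected and have no boundary, unless stated otherwise. Cohomology has real coefficients when none are indicated.

\subsection{Killing foliations}\label{sec: killing}

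We refer to \cite{molino} for the theory of Riemannian foliations. A differential form $\omega$ on a foliated manifold $(M,\f)$ is \emph{basic} if $\iota_Y\omega=0$ and $\iota_Yd\omega=0$ for all vector fields $Y$ tangent to $\f$. The cohomology of the complex of basic forms is denoted by $H(\f)$. For a Riemannian foliation of a compact manifold the \emph{basic Betti numbers} $b_i(\f)=\dim H^i(\f)$ are finite, and their alternating sum is $\chi(\f)$. If $\f$ is also closed, $H(\f)$ is the cohomology of the orbifold $M/\f$.

A Riemannian foliation of a compact manifold is a \emph{Killing foliation} if its Molino sheaf is constant. This holds for closed foliations, for foliations given by isometric actions, and whenever $M$ is simply connected. If $\f$ is a Killing foliation of codimension $q$ and $\fo$ is its transverse orientation line bundle, the duality theorem of V.~Sergiescu \cite{sergiescu} reads
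\begin{equation}\label{eq: duality}
H^{q-i}(\f)\cong H^i(\f;\fo)^*.
\end{equation}

We need two facts about flows on compact manifolds. First, a Riemannian flow on a simply connected manifold is generated by a nowhere vanishing Killing field of some metric \cite{ghys,ms}, and hence by an element of the Lie algebra of a torus acting on $M$. Second, an orientable closed Riemannian flow is a Seifert fibration with oriented fibers, so it is given by a locally free circle action (see \cite{wadsley}).

\subsection{Regular deformations}\label{sec: regular}

For a torus $T$ with Lie algebra $\ft$, we write $\ft_\Q$ for the rational span of the integral lattice. A subspace of $\ft$ is \emph{rational} if it is spanned by vectors in $\ft_\Q$. The annihilator of $\fk\subset\ft$ is denoted by $\fk^\perp\subset\ft^*$.

\begin{theorem}[{\cite[Theorem 3.4]{hs}, \cite[Theorems B and 7.4]{ct1}, \cite[Section 4]{ct2}}]\label{thm: hs}
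Let $\f$ be a Killing foliation of a compact manifold $M$. There are a compact connected orbifold $\orb$ with an effective action of a torus $T$, a dense contractible subgroup of $T$ with Lie algebra $\fh$, a smooth map $\Upsilon\colon M\to\orb$, and a connected neighborhood $\mathcal{U}$ of $\fh$ in $\Gr_{\dim\fh}(\ft)$, such that the following hold for each $\fk\in\mathcal{U}$.
\begin{enumerate}[(i)]
\item The action of $\fk$ on $\orb$ is locally free and $\Upsilon$ is transverse to its orbits. The pullback $\f_\fk$ of the orbit foliation is a Riemannian foliation, whose holonomy pseudogroup is equivalent to that of the orbit foliation. Moreover, $\f_\fh=\f$.
\item The leaves of $\f_\fk$ lie in the leaf closures of $\f$, and they are closed if $\fk$ is rational.
\item $\chi(\f_\fk)=\chi(\f)$.
\end{enumerate}
\end{theorem}

The foliations $\f_\fk$ are the \emph{regular deformations} of $\f$. By item (i), $H(\f_\fk)$ is the basic cohomology of the $\fk$-orbit foliation of $\orb$.

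The holonomy covers of the $\fh$-orbits are contractible, so $\orb$ is a classifying space for the holonomy pseudogroup of $\f$ \cite{hs}. In particular $\pi_1^{\mathrm{orb}}(\orb)$ is the fundamental group of this pseudogroup, which is a quotient of $\pi_1(M)$ \cite[Appendix D]{molino}. Therefore
\begin{equation}\label{eq: H1}
\pi_1(M)=1\quad\Longrightarrow\quad H^1(\orb)=0.
\end{equation}

\subsection{Models for basic cohomology}

We say that a cochain map is an \emph{$s$-equivalence} if it induces isomorphisms in cohomology in degrees at most $s$ and an injection in degree $s+1$. Equivalently, its mapping cone has no cohomology in degrees at most $s$.

\begin{lemma}\label{lem: cartan}
Let a torus $T$ act on a compact orbifold $\orb$, and suppose that $\fk\subset\ft$ acts locally freely, with orbit foliation $\f$. Then $H(\f)$ is the cohomology of the Cartan complex $\sym(\fk^*)\otimes\Omega(\orb)^T$. Hence there is a multiplicative spectral sequence
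\begin{equation}\label{eq: ss}
E_2^{2a,b}=\sym^a(\fk^*)\otimes H^b(\orb)\ \Longrightarrow\ H^{2a+b}(\f).
\end{equation}
Up to sign, the differential $d_2\colon H^1(\orb)\to\fk^*$ evaluates an invariant closed form on the fundamental vector fields.
\end{lemma}

\begin{proof}
A $T$-invariant metric gives a connection form for the action of $\fk$. By Cartan's theorem \cite[Section 5.1]{gs} (see also \cite[Section 3]{ct2}), $H(\f)$ is the cohomology of $\sym(\fk^*)\otimes\Omega(\orb)^\fk$. Both $\Omega(\orb)^T$ and $\Omega(\orb)^\fk$ consist of the forms invariant under a torus, so both compute $H(\orb)$. Filtering by the polynomial degree we see that one can be replaced by the other, and we obtain \eqref{eq: ss}.
\end{proof}

Applying this to the orientation double cover of $\orb$ and taking anti-invariant parts, we get the additive version of \eqref{eq: ss} with coefficients in $\fo$.

Let $A$ be a commutative differential graded algebra and let $c\colon W\to H^2(A)$ be a linear map. We write $A[W]$ for the algebra $A\otimes\Lambda W$, where $W$ has degree one and $dw$ is a cocycle representing $c(w)$, chosen linearly in $w$. Up to isomorphism it does not depend on the cocycles.

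An $s$-equivalence $A\to A'$ of such algebras induces an $s$-equivalence $A[W]\to A'[W]$. Indeed, the cone of the second map has a filtration, finite in each degree, whose quotients are sums of copies of the cone of the first, shifted to higher or equal degrees. For the same reason, a $T$-equivariant map that is an $s$-equivalence on differential forms is an $s$-equivalence on Cartan complexes.

Now let $M\to B$ be a principal $T$-bundle over a compact manifold. Its Chern classes form the \emph{characteristic map} $c\colon\ft^*_\Q\to H^2(B;\Q)$, and we use the same letter for its real extension. Let $A_{PL}(B)$ be the algebra of rational polynomial forms on $B$. Then $A_{PL}(B)[\ft^*_\Q]$ is a rational model of $M$, and $A_{PL}(B)\otimes\R$ is connected to $\Omega(B)$ by quasi-isomorphisms of algebras \cite[Sections 11 and 15]{fht}.

\begin{lemma}\label{lem: bundle}
For every $\fk\subset\ft$, the basic cohomology of the $\fk$-orbit foliation of $M$ is the cohomology of $\Omega(B)[\fk^\perp]$.
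\end{lemma}

\begin{proof}
Contraction with the fundamental fields of $\ft$ preserves basic forms. Hence $T$ acts trivially on basic cohomology, which is therefore computed by the $T$-invariant basic forms. A connection identifies $\Omega(M)^T$ with $\Omega(B)[\ft^*]$, and the forms annihilated by contraction with $\fk$ are those in $\Omega(B)[\fk^\perp]$.
\end{proof}

For $T=\T^2$ and $\lambda\in\ft^*\setminus\{0\}$, we denote by $\f^\lambda$ the flow generated by $\ker\lambda$. Lemma \ref{lem: bundle} gives
\begin{equation}\label{eq: gysin}
b_i(\f^\lambda)=\dim\coker\big(H^{i-2}(B)\xrightarrow{c(\lambda)}H^i(B)\big)+\dim\ker\big(H^{i-1}(B)\xrightarrow{c(\lambda)}H^{i+1}(B)\big).
\end{equation}

Finally, suppose that $B$ is simply connected and that the Chern classes form a basis of $H^2(B;\Z)$. Then $\pi_2(B)\to\pi_1(T)$ is surjective, so $M$ is simply connected.

\section{Jump loci of regular deformations}

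In this section we prove Theorem \ref{thm: jump}, keeping the notation of Theorem \ref{thm: hs}. The first step is to replace $\orb$ by a principal bundle.

\begin{lemma}\label{lem: reduction}
For each $s$ there is a principal $T$-bundle over a compact manifold $B$ such that $H^i(\f_\fk)\cong H^i(\Omega(B)[\fk^\perp])$ for all $i\leq s$ and all $\fk\in\mathcal{U}$.
\end{lemma}

\begin{proof}
Let $n=\dim\orb$ and let $P$ be the unitary frame bundle of $T\orb\otimes\mathbb{C}$ for a $T$-invariant metric. It is a compact manifold with an action of $T\times\mathrm{U}(n)$, and $P/\mathrm{U}(n)=\orb$. Choose an $s$-connected compact manifold $E$ on which $T\times\mathrm{U}(n)$ acts freely, for instance a Stiefel manifold. Then $T$ acts freely on the manifold $Q=(P\times E)/\mathrm{U}(n)$, and we put $B=Q/T$.

The fibers of the equivariant map $Q\to\orb$ are quotients of $E$ by finite groups. By the Leray spectral sequence, $\Omega(\orb)\to\Omega(Q)$ is an $s$-equivalence. Hence so is the induced map of Cartan complexes, for each $\fk$. The result follows from Lemmas \ref{lem: cartan} and \ref{lem: bundle}.
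\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: jump}]
Take $B$ as in Lemma \ref{lem: reduction}, with $s\geq i$, and put $A=A_{PL}(B)$. The differential of $A[\ft_\Q^*]$ has the form $d_A+\partial$, where $\partial$ lowers the exterior degree by one. Choose $\Q$-linear cochain maps $j\colon H(A)\to A$ and $p\colon A\to H(A)$, and a $\Q$-linear map $h$ of degree $-1$, with
$$pj=1\qquad\text{and}\qquad jp-1=d_Ah+hd_A.$$
Extend these maps by the identity on $\Lambda\ft^*_\Q$. By the homological perturbation lemma (see \cite{crainic}), the finite sum
$$\delta=\sum_{l\geq0}p\,\partial\,(h\partial)^l\,j$$
is a differential on the finite-dimensional rational vector space $H(A)\otimes\Lambda\ft_\Q^*$.

After extending scalars to $\R$, the operators $j$, $p$, $h$ and $\partial$ respect the subspaces obtained by replacing $\Lambda\ft^*$ with $\Lambda\fk^\perp$. So the same lemma shows that the restriction $\delta_\fk$ of $\delta$ to $C_\fk=H(B)\otimes\Lambda\fk^\perp$ computes the cohomology of $\Omega(B)[\fk^\perp]$. Thus
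$$b_i(\f_\fk)=\dim C^i_\fk-\operatorname{rank}\big(\delta_\fk|_{C_\fk^{i-1}\oplus C^i_\fk}\big).$$
The spaces $C^i_\fk$ form algebraic vector bundles over the Grassmannian, and the $\delta_\fk$ form a morphism between them, all defined over $\Q$. The condition $b_i(\f_\fk)\geq m$ is an upper bound on the rank of this morphism, so it defines a closed subvariety over $\Q$.

The subvariety for $m=b_i(\f)+1$ does not contain $\fh$, which gives the inequality near $\fh$. The subvariety for $m=b_i(\f)$ contains $\fh$. If $\fh$ lies on no proper subvariety defined over $\Q$, this one is the whole Grassmannian, and equality follows.
\end{proof}

\section{Foliations of low codimension}

In degree one the jump loci are given by linear conditions, and so their rational points are dense.

\begin{proposition}\label{prop: b1}
There are rational subspaces $\fk\in\mathcal{U}$ arbitrarily close to $\fh$ with $b_1(\f_\fk)=b_1(\f)$.
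\end{proposition}

\begin{proof}
Let $\rho\colon H^1(\orb)\to\ft^*=H^1(T)$ be the pullback by an orbit map. It is defined over $\Q$, so the annihilator $W\subset\ft$ of its image is a rational subspace. By Lemma \ref{lem: cartan}, $H^1(\f_\fk)$ is the kernel of $\rho$ followed by the restriction $\ft^*\to\fk^*$. Therefore
$$b_1(\f_\fk)=b_1(\orb)-\dim\fk+\dim(\fk\cap W).$$
Choose a basis $v_1,\dots,v_r$ of $\fh$ such that $v_1,\dots,v_l$ is a basis of $\fh\cap W$. Approximate $v_1,\dots,v_l$ by rational vectors of $W$, and $v_{l+1},\dots,v_r$ by arbitrary rational vectors. For a close enough approximation the latter remain linearly independent modulo $W$. The span $\fk$ of the new vectors then satisfies $\dim(\fk\cap W)=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: low}]
For item (i), let $\g=\f_\fk$ with $\fk$ as in Proposition \ref{prop: b1}. Then $\f$ and $\g$ have the same $b_0$ and $b_1$. Each of them is transversely orientable exactly when $\orb$ is orientable. In that case \eqref{eq: duality} shows that they also have the same $b_{q-1}$ and $b_q$. Otherwise $H^0(\orb;\fo)=0$, and the twisted version of \eqref{eq: ss} together with \eqref{eq: duality} gives $b_q=0$ and $b_{q-1}=\dim H^1(\orb;\fo)$ for both foliations. Since $q\leq4$, at most one degree is left, and in that degree equality follows from $\chi(\g)=\chi(\f)$.

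For item (ii), we have $H^1(\orb)=0$ by \eqref{eq: H1}. Then no differential of \eqref{eq: ss} starts or ends in total degree at most $2$, so
$$b_1(\f_\fk)=0\qquad\text{and}\qquad b_2(\f_\fk)=\dim\fh+b_2(\orb)$$
for all $\fk\in\mathcal{U}$. The foliations are transversely orientable. By \eqref{eq: duality}, the numbers $b_i(\f)$ and $b_i(\g)$ agree for $i\leq2$ and for $i\geq q-2$. Since $q\leq6$, the Euler characteristic determines the remaining one, if there is any.
\end{proof}

\section{Flows that cannot be approximated}

The examples for Theorem \ref{thm: sharp} are flows $\f^\lambda$ on principal $\T^2$-bundles. To compare them with circle actions that need not come from subgroups of $\T^2$ we use the following lemma.

\begin{lemma}\label{lem: circle}
Let $\pi\colon M\to B$ be a principal $\T^2$-bundle over a compact manifold, and let $\g$ be the orbit foliation of a locally free circle action on $M$. Suppose that either
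\begin{enumerate}[(i)]
\item $\g$ is tangent to the fibers of $\pi$, or
\item $B$ is a torus and $b_1(\g)=b_1(M)$.
\end{enumerate}
Then there is $\lambda\in\ft^*_\Q\setminus\{0\}$ with $b_i(\g)=b_i(\f^\lambda)$ for all $i$.
\end{lemma}

\begin{proof}
We first find an invariant map $f\colon M\to B$ homotopic to $\pi$, whose homotopy fiber is a manifold $Y\simeq\T^2$ with a locally free circle action. In case (i) take $f=\pi$ and let $Y$ be a fiber. In case (ii) the injection $H^1(\g)\to H^1(M)$ is an isomorphism, so the pullbacks by $\pi$ of a basis of $H^1(B;\Z)$ are represented by closed basic forms. Integrating these forms gives an invariant map $f$ that agrees with $\pi$ on $H^1(B;\Z)$, and hence is homotopic to $\pi$. Let $Y$ be the pullback by $f$ of the universal covering of $B$.

Write $Y_{\Sp^1}$ and $M_{\Sp^1}$ for the Borel constructions. Their rational cohomology is that of the orbit spaces, so it vanishes in high degrees. Hence the spectral sequence of $Y\to Y_{\Sp^1}\to B\Sp^1$ does not degenerate. Since $H(Y;\Q)=\Lambda\ft^*_\Q$ is generated in degree one, $d_2$ is nonzero on $\ft_\Q^*$. Let $\lambda$ span its kernel. Then $H(Y_{\Sp^1};\Q)$ maps isomorphically onto $\Q\oplus\Q\lambda\subset H(Y;\Q)$.

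The map $M\to M_{\Sp^1}$ lies over $B$ and induces $Y\to Y_{\Sp^1}$ on homotopy fibers. By naturality, $\pi_1(B)$ acts trivially on $H(Y_{\Sp^1};\Q)$, and $\lambda$ transgresses to $\pm c(\lambda)$. The Serre spectral sequence of $M_{\Sp^1}\to B$ therefore gives the right-hand side of \eqref{eq: gysin} as the value of $b_i(\g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}(i)]
Let $B=\T^{q-1}$ and let $x_1,\dots,x_{q-1}$ be a basis of $H^1(B;\Z)$. Let $M$ be the principal $\T^2$-bundle over $B$ with Chern classes
$$e_1=x_1x_2+x_3x_4\qquad\text{and}\qquad e_2=x_1x_3+2x_2x_4.$$
For $\lambda=(a,b)\neq0$, the class $c(\lambda)=ae_1+be_2$ is nonzero and
$$c(\lambda)^2=2(a^2-2b^2)\,x_1x_2x_3x_4.$$
Multiplication by $c(\lambda)$ on $H^1(B)$ has a two-dimensional kernel if $c(\lambda)$ is a product of two classes of degree one, that is, if $c(\lambda)^2=0$. Otherwise it is injective. By \eqref{eq: gysin},
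$$b_2(\f^\lambda)=\begin{cases}b_2(B)+1&\text{if }a^2=2b^2,\\ b_2(B)-1&\text{otherwise.}\end{cases}$$
Moreover, $b_q(\f^\lambda)=1$ and $b_1(\f^\lambda)=q-1=b_1(M)$.

Let $\f=\f^{(\sqrt2,1)}$, and suppose that a closed Riemannian flow $\g$ on $M$ has the same basic Betti numbers. Since $b_q(\g)=1$, the orbifold $M/\g$ is orientable. As $M$ is orientable, so is the flow $\g$, which is thus given by a locally free circle action. Since $b_1(\g)=b_1(M)$, Lemma \ref{lem: circle} gives a nonzero rational solution of $a^2=2b^2$, a contradiction.
\end{proof}

For $q=5$ this manifold is a quotient of a product of two Heisenberg groups by a lattice defined over a real quadratic field. Nilmanifolds of this kind are classical, and appear in S.~Smale's account of Anosov diffeomorphisms \cite{smale}.

In the simply connected case the quadratic form has to appear in the cup product of $H^2(B)$.

\begin{lemma}\label{lem: base}
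For each $n\geq6$ there are a compact simply connected $n$-manifold $B$ and a basis $e_1,e_2$ of $H^2(B;\Z)$ such that the kernel of $\sym^2H^2(B)\to H^4(B)$ is spanned by $e_1^2-2e_2^2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5]{wall}, a symmetric trilinear form $\mu$ on $\Z^2$ is the cup form of a compact simply connected spin $6$-manifold with torsion-free homology and $p_1=0$, provided that $\mu(x,x,y)\equiv\mu(x,y,y)\bmod 2$ and $4\mu(x,x,x)\equiv0\bmod 24$. The third Betti number can be taken to be zero. The congruences hold if $\mu$ is divisible by $6$, so there is such a manifold $B^6$ with
$$e_1^3=12,\qquad e_1e_2^2=6,\qquad e_1^2e_2=e_2^3=0.$$
The classes $e_1^2$, $e_1e_2$ and $e_2^2$ pair with $(e_1,e_2)$ to give $(12,0)$, $(0,6)$ and $(6,0)$, respectively. By Poincaré duality, this settles the case $n=6$.

For $n\geq7$, let $B_0$ be the complement of an open disc in $B^6$. Put $W=B_0\times\mathbb{D}^{n-5}$, with its corners smoothed, and $B=\partial W$. By van Kampen's theorem $B$ is simply connected. For $i\leq3$ we have $H^i(W,B;\Z)\cong H_{n+1-i}(B_0;\Z)=0$, so $H^2(W;\Z)\to H^2(B;\Z)$ is an isomorphism. The map $H^4(W)\to H^4(B)$ is injective, because $B$ contains a copy of $B_0$ that is a deformation retract of $W$. The result follows, since $W$ and $B^6$ have the same cohomology ring in degrees at most $4$.
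\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}(ii)]
Take $B$ as in Lemma \ref{lem: base}, with $n=q-1$, and let $M$ be the principal $\T^2$-bundle with Chern classes $e_1$ and $e_2$. It is simply connected. A nonzero class in $H^2(B)$ annihilates another one exactly when it is a linear factor of the polynomial
$$e_1^2-2e_2^2=(e_1-\sqrt2\,e_2)(e_1+\sqrt2\,e_2).$$
By \eqref{eq: gysin}, $b_3(\f^\lambda)=b_3(B)+1$ if $\lambda$ is proportional to $(1,\pm\sqrt2)$, and $b_3(\f^\lambda)=b_3(B)$ otherwise.

Let $\f=\f^{(1,\sqrt2)}$. Its leaf closures are the fibers of $M\to B$. A closed Riemannian flow $\g$ tangent to them is orientable, since $M$ is simply connected. Lemma \ref{lem: circle} gives $b_3(\g)=b_3(B)=b_3(\f)-1$. By item (ii) of Theorem \ref{thm: hs}, this applies to all closed regular deformations.
\end{proof}

\begin{example}
For $q=7$ and $b_3(B)=0$, the flow $\f$ has the Betti numbers of $\Sp^3\times\mathbb{CP}^2$. The leaf space of each of its closed regular deformations has the Betti numbers of $\Sp^2\times\Sp^5$.
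\end{example}

\section{Realization of projective varieties}

We now prove Theorem \ref{thm: universal}. In order to control every flow on $M$, we encode $X$ in the cohomology ring of $M$ itself.

Put $U=\Q^k$, with standard basis $u_1,\dots,u_k$. For some $d\geq2$, the variety $X$ is the zero set of a space $J$ of rational forms of degree $d$ on $U$. Let $V=U^{\otimes(d-1)}$, and let $I\subset U\otimes V=U^{\otimes d}$ be the space of symmetric tensors annihilated by $J$. In what follows $\K$ is $\Q$ or $\R$, and a subscript $\K$ denotes extension of scalars.

\begin{lemma}\label{lem: tensor}
Let $u\in U_\K$ be nonzero. There is a nonzero $v\in V_\K$ with $u\otimes v\in I_\K$ if, and only if, $[u]\in X(\K)$.
\end{lemma}

\begin{proof}
If $u\otimes v$ is symmetric, it is killed by contracting any one of its factors with a linear form that vanishes on $u$. Hence it is a multiple of $u^{\otimes d}$. This tensor lies in $I_\K$ exactly when all forms in $J$ vanish at $u$.
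\end{proof}

Give $V$ degree $4$ and $U$ degree $6$, and let $R$ be the quotient of the polynomial algebra $\sym(V\oplus U)$ by the ideal generated by $I$. Consider the differential graded algebra
$$\mathcal{A}=\Q[e_1,\dots,e_k]\otimes R\otimes\Lambda(z),\qquad dz=\sum_{i=1}^ke_iu_i,$$
where $\deg e_i=2$, $\deg z=7$, and $d$ vanishes on $R$ and on the $e_i$. It is simply connected and of finite type, and $e_1,\dots,e_k$ is a basis of $H^2(\mathcal{A})$.

\begin{proposition}\label{prop: manifold}
For each $n\geq24$ there are a compact simply connected manifold $M$ of dimension $n+k$, a free action of $\T^k$ on $M$ and a rational identification $\ft\cong\R^k$ such that, in degrees at most $11$,
\begin{enumerate}[(i)]
\item the ring $H(M;\Q)$ is isomorphic to $R\otimes\Lambda(z)$, and
\item the basic cohomology of the flow generated by $\xi\neq0$ is the cohomology of $\R[e]\otimes R\otimes\Lambda(z)$, where $\deg e=2$ and $dz=e\sum_i\xi_iu_i$.
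\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{M}\to\mathcal{A}$ be a minimal model. By Sullivan's realization theorem, $\mathcal{M}$ is also the minimal model of a simply connected CW complex $Z$ with finitely many cells in each dimension \cite[Sections 9 and 17]{fht}. The $12$-skeleton of $Z$ is homotopy equivalent to a finite simplicial complex of dimension at most $12$, which embeds in $\R^{n+1}$. Let $B$ be the boundary of a smooth regular neighborhood of this complex. By general position, the inclusion of $B$ in the neighborhood is $(n-12)$-connected. We thus get a $12$-connected map $B\to Z$. Hence $B$ is simply connected and there is an $11$-equivalence $\mathcal{M}\to A_{PL}(B)$.

Let $M\to B$ be a principal $\T^k$-bundle whose Chern classes form a basis of $H^2(B;\Z)$. Then $M$ is simply connected. The characteristic map identifies $\ft^*_\Q$ with $H^2(\mathcal{A})$, so $e_1,\dots,e_k$ become rational coordinates on $\ft$.

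In degrees at most $11$, the ring $H(M;\Q)$ is computed by $\mathcal{A}[\ft^*_\Q]$. By Lemma \ref{lem: bundle}, the basic cohomology of the flow of $\xi$ is computed in the same range by $\mathcal{A}_\R[\xi^\perp]$. Define maps
$$\mathcal{A}[\ft^*_\Q]\longrightarrow R\otimes\Lambda(z)\qquad\text{and}\qquad\mathcal{A}_\R[\xi^\perp]\longrightarrow\R[e]\otimes R\otimes\Lambda(z)$$
by sending the generators of degree one to zero, and $e_i$ to $0$ and to $\xi_ie$, respectively. Both are quasi-isomorphisms, because the Koszul complex of linearly independent linear forms is a resolution of the quotient by these forms.
\end{proof}

Explicitly, the nonzero rational cohomology groups of $M$ in degrees at most $11$ are
\begin{equation}\label{eq: table}
\begin{array}{c|ccccccc}
i&0&4&6&7&8&10&11\\ \hline
H^i(M;\Q)&\Q&V&U&\Q z&\sym^2V&(U\otimes V)/I&zV.
\end{array}
\end{equation}
The next result uses only this ring, and not the action of $\T^k$.

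\begin{proposition}\label{prop: point}
If $M$ admits a special flow $\f$, then $X(\R)\neq\emptyset$. If $\f$ is also closed, then $X(\Q)\neq\emptyset$.
\end{proposition}

\begin{proof}
Put $\K=\Q$ if $\f$ is closed and $\K=\R$ otherwise. There is a multiplicative spectral sequence with
$$E_2=\K[e]\otimes H(M;\K),\qquad\deg e=2,$$
whose limit has dimension $b_i(\f)$ in total degree $i$. If $\f$ is closed, it is the Serre spectral sequence of the Borel construction of a circle action that defines $\f$. Otherwise it is \eqref{eq: ss}, which applies because $\f$ is generated by a Killing field (see Section \ref{sec: killing}). Only the differentials $d_{2r}$ can be nonzero. They are $\K[e]$-linear derivations, which raise the power of $e$ by $r$ and lower the degree in $H(M;\K)$ by $2r-1$.

By \eqref{eq: table}, $M$ has no odd cohomology below degree $7$. Hence the elements of $V_\K$ and $U_\K$, and their products, are permanent cycles. The class $z$ is not a boundary, so $b_7(\f)=0$ forces some differential to be nonzero on it. Let
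$$d_{2r}z=e^rh,\qquad 0\neq h\in H^{8-2r}(M;\K),$$
be the first one. Then $h$ lies in $U_\K$, in $V_\K$ or in $\K$.

All earlier differentials vanish in total degrees at most $11$, since the classes in those degrees are generated by $e$, $V$, $U$ and $z$. So $E_{2r}$ in total degree $11$ is $zV_\K\oplus\K e^2z$, and $E_{2r}$ in total degree $12$ is a subspace of $E_2$. For $v\in V_\K$ and $a\in\K$ we have
$$d_{2r}(zv+ae^2z)=e^r\,hv+a\,e^{r+2}h.$$
Since $b_{11}(\f)\neq0$, this map is not injective. The two terms involve different powers of $e$, so a nonzero element of the kernel has $a=0$, $v\neq0$ and $hv=0$. This is impossible for $h\in\K$. It is also impossible for $h\in V_\K$, because $H^8(M;\K)=\sym^2V_\K$. Thus $h\in U_\K$ and $h\otimes v\in I_\K$. By Lemma \ref{lem: tensor}, $[h]\in X(\K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: universal}]
Let $M$ be given by Proposition \ref{prop: manifold}. Let $\xi\neq0$ and put $u=\sum_i\xi_iu_i$. In the complex $\R[e]\otimes R\otimes\Lambda(z)$, with $dz=eu$, all elements of even degree are closed. So the cohomology in odd degrees is the space of cocycles.

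In degree $7$ there are no nonzero cocycles, since $dz\neq0$. In degree $11$ we have $d(zv+ae^2z)=e\,uv+a\,e^3u$, so the cocycles are the elements $zv$ with $u\otimes v\in I_\R$. Item (i) now follows from Lemma \ref{lem: tensor}.

A rational vector $\xi$ generates a circle subgroup of $\T^k$, and hence a closed flow. So item (i) provides the flows required in items (ii) and (iii). The converse implications are Proposition \ref{prop: point}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: seifert}]
Apply Theorem \ref{thm: universal} to $X=\{x^2=2y^2\}\subset\mathbb{P}^1$, with $\dim M=q+1\geq26$. The flow generated by $(\sqrt2,1)$ is special. No closed Riemannian flow on $M$ is special, since $X(\Q)=\emptyset$.
\end{proof}

\end{document}
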